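# A short proof of the lower bounds for dimension reduction in $L_1$, with a better exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some $N$-point subsets of $L_1$ need dimension $d\ge N^{\Omega(1/D^2)}$ to embed into $\ell_1^d$ with distortion $D$ (Brinkman and Charikar). Some need $d\ge N^{1-O(1/\log(1/\varepsilon))}$ for distortion $1+\varepsilon$ (Andoni, Charikar, Neiman and Nguyen). We prove both results by one short induction, based on the triangle inequality and the AM–GM inequality for two numbers. The same proof improves the second bound to $N^{1-O(\varepsilon\log(1/\varepsilon))}$.

## 1. Introduction

A map between metric spaces has *distortion at most $D$* if, after rescaling, it expands no distance and shrinks no distance by a factor of more than $D$.

**Previous results.** Brinkman and Charikar [BC] found $N$-point subsets of $L_1$ that need dimension $N^{\Omega(1/D^2)}$ to embed into $\ell_1^d$ with distortion $D$. For distortion $1+\varepsilon$ their bound is $N^{1/2-O(\varepsilon\log(1/\varepsilon))}$. Their proof uses linear programming duality. Lee and Naor [LN] gave a short proof of the first bound using the uniform convexity of $L_p$, and Johnson and Schechtman [JS] simplified that proof further.

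Andoni, Charikar, Neiman and Nguyen [ACNN] proved the lower bound $N^{1-O(1/\log(1/\varepsilon))}$ for distortion $1+\varepsilon$. Their argument is combinatorial and is inspired by linear programming. Regev [R] then gave a simple common proof of the bounds $N^{\Omega(1/D^2)}$ and $N^{1-O(1/\log(1/\varepsilon))}$ using information theory. To my knowledge these are still the best known bounds; see [NaR, §1.1] for a recent account. In the other direction, dimension $O(N/\varepsilon^2)$ always suffices [NR2].

**What is new.** We give a shorter and more elementary proof of both bounds, in the following stronger form.

**Theorem.** *Let $N\ge 8$ be an integer.*

**(a)** *There is an $N$-point subset of $L_1$ such that, for every $D\ge1$, embedding it into $\ell_1^d$ with distortion at most $D$ requires*
$$d\ \ge\ \tfrac12\,N^{1/(8D^2)}.$$

**(b)** *There is an $N$-point subset of $L_1$ such that, for every $0<\varepsilon\le\frac12$, embedding it into $\ell_1^d$ with distortion at most $1+\varepsilon$ requires*
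$$d\ \ge\ \tfrac18\,N^{1-3\varepsilon\log_2(1/\varepsilon)}.$$

This contains the main theorem of [R] (Theorem 1.1 there), because the leading constants can be absorbed as follows.

- In (a), if $d\ge2$ then $d^2\ge2d$, so $d\ge N^{1/(16D^2)}$. For $d=1$ a leading constant is implicit in every version of the statement, since each finite metric space embeds into the line with some finite distortion.
- In (b), for $N$ large in terms of $\varepsilon$ we get $d\ge N^{1-6\varepsilon\log_2(1/\varepsilon)}$, and $\varepsilon\log(1/\varepsilon)=O(1/\log(1/\varepsilon))$.

Part (b) appears to be new. It reduces the loss in the exponent from $O(1/\log(1/\varepsilon))$ to $O(\varepsilon\log(1/\varepsilon))$, and its point set does not depend on $\varepsilon$.

Section 2 is the complete proof and relies on none of the cited work. Section 3 compares it with earlier proofs and credits its ingredients.

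## 2. The proof

Throughout, $\|\cdot\|$ is the $\ell_1$ norm on $\mathbb R^d$.

### The point sets

View binary strings of length $2^n$ as step functions in $L_1[0,1]$. The distance $\rho(x,x')$ is then the fraction of positions in which $x$ and $x'$ differ. Put $X_0=Y_0=\{0,1\}$, and for $n\ge1$ put
$$
\begin{aligned}
X_n&=\{\,x\mathbf 0,\ \mathbf 1x,\ \mathbf 0x,\ x\mathbf 1\ :\ x\in X_{n-1}\},\\
Y_n&=\{\,x\mathbf 0,\ \mathbf 1x\ :\ x\in Y_{n-1}\}\ \cup\ \{\mathbf{01}\}.
\end{aligned}
$$
Here juxtaposition is concatenation, and $\mathbf 0,\mathbf 1$ are the constant strings of length $2^{n-1}$.

By induction, for $n\ge1$ both sets contain the square $\mathbf{00},\mathbf{10},\mathbf{11},\mathbf{01}$, whose sides have length $\frac12$ and whose diagonals have length $1$. The set $X_n$ is the usual diamond: it has a half-size copy of $X_{n-1}$ on each of the four sides. The set $Y_n$ recurses on only two sides.

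Clearly $|X_n|\le2\cdot4^n$. The two copies of $Y_{n-1}$ in $Y_n$ share the point $\mathbf{10}$, so $|Y_n|\le2|Y_{n-1}|$ and hence $|Y_n|\le2^{n+1}$.

Fix $d\ge1$ and $0<\lambda\le1$. We treat two cases together:
$$Z_n=X_n,\quad\theta=\lambda,\qquad\text{or}\qquad Z_n=Y_n,\quad\theta=3\lambda-2.$$
Call $F:Z_n\to\mathbb R^d$ a *$\lambda$-embedding* if
$$\lambda\rho(x,x')\le\|F(x)-F(x')\|\le\rho(x,x')\qquad\text{for all }x,x'\in Z_n.$$
Its *chord* is the vector $F(1\cdots1)-F(0\cdots0)$. Let $C_n\subseteq\mathbb R^d$ be the set of chords of $\lambda$-embeddings of $Z_n$.

### Every chord is the midpoint of two distant chords

**Lemma 1.** *If $n\ge1$ and $v\in C_n$, then there is $h\in\mathbb R^d$ with $\|h\|\ge\theta$ such that $v+h$ and $v-h$ both lie in $C_{n-1}$.*

*Proof.* Let $v$ be the chord of $F$, and let $a,b,c,b'$ be the images of $\mathbf{00},\mathbf{10},\mathbf{11},\mathbf{01}$, in this order. Then $v=c-a$. Put
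$$u=b-b',\qquad r=b+b'-a-c.$$
Since $v$ and $u$ are the diagonals, $\|v\|,\|u\|\ge\lambda$. The four sides, doubled, are
$$
\begin{aligned}
2(b-a)&=v+(u+r),&\qquad 2(c-b)&=v-(u+r),\\
2(c-b')&=v+(u-r),&\qquad 2(b'-a)&=v-(u-r).
\end{aligned}\tag{1}
$$
The maps $x\mapsto2F(x\mathbf 0)$ and $x\mapsto2F(\mathbf 1x)$ are $\lambda$-embeddings of $Z_{n-1}$, and their chords form the first row of (1). So $v\pm(u+r)\in C_{n-1}$.

*Case $Z_n=X_n$.* The maps $x\mapsto2F(x\mathbf 1)$ and $x\mapsto2F(\mathbf 0x)$ show in the same way that $v\pm(u-r)\in C_{n-1}$. One of the vectors $u+r$ and $u-r$ has norm at least $\|u\|\ge\lambda$. Take it as $h$.

*Case $Z_n=Y_n$.* Fix a coordinate $j$. For some choice of the two signs,
$$|v_j|+|u_j|+|r_j|=|v_j\pm u_j\pm r_j|.$$
By (1), this is twice the length of one side of the quadrilateral $a_j,b_j,c_j,b'_j$ in $\mathbb R$. Twice a side is at most the perimeter, by the triangle inequality. Summing over $j$ gives
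$$\|v\|+\|u\|+\|r\|\ \le\ \|a-b\|+\|b-c\|+\|c-b'\|+\|b'-a\|\ \le\ 2.\tag{2}$$
Thus $\|r\|\le2-2\lambda$, and $h=u+r$ has norm at least $\lambda-(2-2\lambda)=3\lambda-2$. ∎

### The induction

**Lemma 2.** *Fix $t\ge0$. Put $\beta=e^{t\theta}/\cosh t$ and $W(y)=\sum_{j=1}^d(e^{y_j}+e^{-y_j})$. Then*
$$W(y)\ \ge\ \beta^n e^{\langle y,v\rangle}\qquad\text{for all } n\ge0,\ v\in C_n,\ y\in\mathbb R^d.$$

*Proof.* If $n=0$ then $\|v\|\le1$, so $\langle y,v\rangle\le\max_j|y_j|$ and the claim follows.

Let $n\ge1$. Take $h$ from Lemma 1, and choose $s\in\{-1,1\}^d$ with $\langle s,h\rangle=\|h\|\ge\theta$. By the AM–GM inequality and the induction hypothesis for $v+h$ and $v-h$,
$$
\begin{aligned}
(\cosh t)\,W(y)&=\tfrac12\big(W(y+ts)+W(y-ts)\big)\ \ge\ \sqrt{W(y+ts)\,W(y-ts)}\\
&\ge\ \beta^{n-1}\exp\!\Big(\tfrac12\langle y+ts,\,v+h\rangle+\tfrac12\langle y-ts,\,v-h\rangle\Big)\\
&=\ \beta^{n-1}e^{\langle y,v\rangle+t\langle s,h\rangle}\ \ge\ \beta^{n-1}e^{t\theta}\,e^{\langle y,v\rangle}.
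\end{aligned}
$$
Divide by $\cosh t$. ∎

Now set $y=0$. If $Z_n$ has a $\lambda$-embedding into $\ell_1^d$, we obtain
$$2d\ \ge\ \left(\frac{e^{t\theta}}{\cosh t}\right)^{n}\qquad\text{for every }t\ge0.\tag{3}$$

### Proof of the Theorem

It remains to choose $n$ and $t$. In each part we add arbitrary points of $L_1$ to reach exactly $N$ points. An embedding of the enlarged set restricts to an embedding of the original set.

**(a)** Take $X_n$, where $n\ge1$ is the largest integer with $2\cdot4^n\le N$. Then $N<8\cdot4^n\le e^{4n}$. An embedding with distortion at most $D$ rescales to a $\lambda$-embedding with $\lambda=\theta=1/D$. Put $t=1/D$ in (3). Since $\cosh t\le e^{t^2/2}$ (compare the Taylor series),
$$2d\ \ge\ e^{n/(2D^2)}\ \ge\ N^{1/(8D^2)}.$$

**(b)** Take $Y_n$, where $n$ is the largest integer with $2^{n+1}\le N$. Then $N/4<2^n\le N$. Since $1/(1+\varepsilon)\ge1-\varepsilon$, an embedding with distortion at most $1+\varepsilon$ rescales to a $\lambda$-embedding with $\lambda=1-\varepsilon$. So $\theta=1-3\varepsilon$. Choose $t$ with $e^{-2t}=\varepsilon$, and write $\eta=3\varepsilon\log_2(1/\varepsilon)$. Then
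$$\frac{e^{t\theta}}{\cosh t}=\frac{2\,\varepsilon^{3\varepsilon/2}}{1+\varepsilon}\ \ge\ 2\,\varepsilon^{3\varepsilon}=2^{1-\eta},$$
because $1+\varepsilon\le e^{\varepsilon}\le2^{3\varepsilon/2}\le\varepsilon^{-3\varepsilon/2}$. By (3),
$$2d\ \ge\ 2^n\,(2^n)^{-\eta}\ \ge\ \tfrac14N^{1-\eta}.\qquad∎$$

## 3. Comparison and credit

**Large distortion.** The proofs in [LN] and [JS] are short, but they pass to $\ell_p^d$ with $p=1+1/\log d$. They then quote the uniform convexity of $L_p$, with a constant of the sharp order $p-1$ (see [BCL]). Lemma 2 replaces the change of norm, the quoted inequality and the iteration over scales.

Nothing is lost quantitatively. For $D>1$, choosing $\tanh t=1/D$ in (3) gives
$$d\ge2^{(1-H(1/2-1/(2D)))n-1}$$
for $X_n$, where $H$ is the binary entropy function. This recovers Regev's explicit bound for the same set.

**Small distortion.** The diamond $X_n$ has about $4^n$ points and lies in dimension $2^n$, so it cannot give an exponent above $\frac12$. To pass this barrier, [ACNN] and [R] replace squares by cycles of length $2k$, with $k$ depending on $\varepsilon$. Regev's analysis then uses:

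- a reduction from signed vectors to probability distributions;
- an inequality that combines $k-1$ constraints on antipodal pairs into a predictor;
- the chain rule, the data processing inequality and Fano's inequality.

Our proof needs none of these steps and uses only squares. The new observation is that, by (2), a nearly isometric image of a square in $\ell_1$ is nearly a parallelogram. Consequently *both* routes from $a$ to $c$ bend sharply, and we can fix in advance the route on which to recurse. The other route is needed only for its middle point. This reduces the number of points from about $4^n$ to $2^{n+1}$.

Because (b) holds for all $N$ and $\varepsilon$ simultaneously, it also gives $d\ge N/64$ whenever $\varepsilon\log_2(1/\varepsilon)\le1/\log_2N$. Linear dimension is therefore already necessary for $\varepsilon$ of order $1/(\log N\log\log N)$.

**Sources of the ingredients.**

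- Diamond graphs were used for distortion lower bounds by Newman and Rabinovich [NR1], and for dimension reduction in [BC]. The set $X_n$ is the case $k=2$ of the sets in [ACNN, R].
- The case $X_n$ of Lemma 1 is the known step that extracts a separated tree of vectors from an embedded diamond. See Ostrovskii [O, Theorem 3.2] and the related induction in [JS].
- The first inequality in (2) is Hlawka's classical inequality [H], in its version for $\ell_1$.
- The function $W$ is the hyperbolic cosine potential familiar from Chernoff bounds and vector balancing [S]. Since the logarithm of a sum of exponentials is the convex conjugate of negative entropy, Lemma 2 can be viewed as a dual form of Regev's argument for $k=2$.

The contributions of this paper are the set $Y_n$, the use of (2) to analyse it, and the resulting self-contained proof of both bounds.
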